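\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kh}{{\mathcal H}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IF}{{\mathbb F}}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\gothF}{{\mathfrak F}}
\newcommand{\gothg}{{\mathfrak g}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gl}{Gl}
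\DeclareMathOperator{\PGl}{PGl}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{A short proof of factoriality for singular symplectic moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaledin, Lehn and Sorger on
the local factoriality of singular moduli spaces of sheaves on K3 and
abelian surfaces, and of its corollary that these spaces have no
symplectic resolution. The proof needs no local model of the
singularities. Its local part is a count of Jordan--H\"older
filtrations, and its global part is one application of the Porteous
formula.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
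%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

How much must one know about the singularities of a moduli space in
order to prove that they are factorial? For sheaves on a K3 or abelian
surface $X$ we shall see that the equations are never needed. It is
enough to know how many there are.

Let $v=mv_0$ be a multiple of a primitive Mukai vector with
$\langle v_0,v_0\rangle\geq 2$, and let $M_v$ be the moduli space of
sheaves with Mukai vector $v$ that are semistable for a $v$--general
polarisation. Sheaves with one-dimensional support are allowed. The
precise assumptions are those of \cite{KLS} and are recalled in
\ref{subsec:assumptions}. There are three possibilities.

(A) For $m=1$, Mukai \cite{Mukai} proved that $M_v$ is smooth and
symplectic.

(B) For $m=2$ and $\langle v_0,v_0\rangle=2$, the space $M_v$ is
singular and has a symplectic resolution, by work of O'Grady
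\cite{OG1,OG2} and of Lehn and Sorger \cite{LS}.

(C) Since the Mukai lattice is even, what remains is the range
$(m-1)\langle v_0,v_0\rangle\geq 4$. It is the subject of the following
two theorems of Kaledin, Lehn and Sorger \cite{KLS}.

\medskip\noindent
{\bf Theorem A} --- {\sl In case (C), $M_v$ is an irreducible, locally
factorial symplectic variety of dimension $\langle v,v\rangle+2$. Its
singular points are exactly the strictly semistable ones. They form a
non-empty set of codimension $2(m-1)\langle v_0,v_0\rangle-2$.}

\medskip\noindent
{\bf Theorem B} --- {\sl In case (C), no Zariski open subset of $M_v$
that contains a singular point has a proper symplectic resolution.}
\medskip

We keep the outline of \cite{KLS}: Grothendieck's criterion makes the
Quot scheme locally factorial, and a connectedness theorem allows this
property to descend. Nearly all the work in \cite{KLS} goes into two
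steps, and we replace both.

1) The Quot scheme must be a local complete intersection, regular in
codimension $\leq 3$. In \cite{KLS} this is shown by passing to a Luna
slice, then to an equivariant Kuranishi map, and then to its quadratic
part, which is a moment map. There the fixed loci of all semisimple and
unipotent elements are estimated, and theorems on associated graded
rings carry the result back. Today one can instead identify the slice
with the moment map fibre by formality \cite{BZ,BMM,Davison} and apply
the results of Crawley-Boevey \cite{CB} and of Bellamy and Schedler
\cite{BS} on quivers. This route rests on considerably more theory.
We use neither slices nor quivers. A single inequality on the Quot
scheme itself, Lemma \ref{lem:count}, shows that the non-simple sheaves
have codimension $\geq4$.

The method of counting is not new. Yoshioka \cite{YoshIrr} counted
extensions to show that stable sheaves are dense, and he proved
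normality and irreducibility of $M_v$ in positive rank
\cite{YoshTw}. Zhang \cite{Zhang} deduces the complete intersection
property from the dimension, as we do. For quivers, Lemma
\ref{lem:count} corresponds to a bound in \cite{CB}, and the separate
treatment of split and non-split extensions occurs in
\cite[Section 6]{BS}. Our observation is that the crudest form of the
count, applied directly to sheaves, already gives everything that
Grothendieck's criterion requires.

2) A connected component that consists of stable sheaves must be the
whole moduli space. The idea, due to Mukai \cite{MukaiTata}, is to
compare the Chern classes of two relative Ext complexes. These
complexes have three terms. In \cite{KLS}, as in Markman's computation
\cite{Markman}, one shows that the degeneracy scheme is reduced, blows
it up, modifies the complex along the exceptional divisor and computes
the correction terms. For complexes with two terms the Porteous formula
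suffices, as in the work of Ellingsrud and Str{\o}mme \cite{ES}. We
reduce three terms to two by adding one line bundle (Lemma
\ref{lem:porteous}). The blow-up and the reducedness statement then
become unnecessary. We know of no earlier use of this device here.

The descent argument in section \ref{sec:factorial} is that of
\cite{KLS} and Drezet \cite{Drezet}; we include its proof. The singular
locus is found with a Jacobian determinant, so that the Kuranishi map
is not needed there either. No result of \cite{KLS} is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conventions and plan of the proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The surface.}
Let $X$ be a complex projective K3 or abelian surface and $H$ an ample
divisor. Stability is meant in the sense of Gieseker and Simpson. We
write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$,
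and $v(E)=\ch(E)\sqrt{\td(X)}$ for the Mukai vector. By Riemann--Roch
and Serre duality, the Mukai pairing satisfies
\begin{equation}\label{eq:RR}
\ext^1(F,E)-\hom(F,E)=\langle v(F),v(E)\rangle+\hom(E,F).
\end{equation}
A sheaf $E$ is \emph{simple} if $\End(E)=\IC$. Stable sheaves are
simple, and there are no non-zero maps between non-isomorphic stable
sheaves with the same reduced Hilbert polynomial.

\subsection{Standing assumptions.}\label{subsec:assumptions}
Let $v=mv_0$, where $v_0=(r_0,c_0,a_0)$ is primitive, $c_0\in\NS(X)$,
and
$$e:=\langle v_0,v_0\rangle\geq2.$$
We assume $r_0\geq0$; if $r_0=0$ we ask that $c_0$ be effective and
$a_0\neq0$. The divisor $H$ is $v$--general. We use these assumptions
only through the following two statements.
\begin{itemize}
\item[$(*)$] Every Jordan--H\"older factor of a semistable sheaf with
Mukai vector $v$ has its Mukai vector in $\IN v_0$.
\item[$(**)$] There is a semistable sheaf $F_0$ with $v(F_0)=v_0$.
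\end{itemize}
The first is the basic property of a general polarisation. The second
is Yoshioka's existence theorem \cite[Theorems 0.1 and 8.1]{YoshAb}. It
is an explicit hypothesis of \cite[Theorems 5.3 and 6.2]{KLS} too; see
\cite[2.4]{KLS} for the attribution in rank zero.

For $1\leq k\leq m$ put $M_k:=M_{kv_0}$, and let $M_k^s$ be the stable
locus of this projective scheme. Adding copies of $F_0$ to a sheaf
shows that $(*)$ holds for $kv_0$ as well. In particular $M_1=M_1^s$,
and $M_k\setminus M_k^s$ is the union of the images of the direct sum
maps
\begin{equation}\label{eq:sum}
M_j\times M_{k-j}\lra M_k,\qquad 0<j<k.
\end{equation}
These maps have finite fibres.

\subsection{The parameter schemes.}
We recall the construction of $M_k$ from \cite[4.3]{HL}. Fix $t\gg0$,
and put $N_k=k\chi(F_0(tH))$ and $\kh_k=\ko_X(-tH)^{\oplus N_k}$. Let
$R_k$ be the open subscheme of the Quot scheme formed by the quotients
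$q:\kh_k\to E$ such that $E$ is semistable, $v(E)=kv_0$, and $q$
identifies $\IC^{N_k}$ with $H^0(E(tH))$. The higher cohomology of
$E(tH)$ vanishes for these sheaves.

The group $G_k=\PGl(N_k)$ acts on $R_k$ with good quotient
$\pi:R_k\to M_k$. Orbits correspond to isomorphism classes of sheaves
and closed orbits to polystable sheaves. The stabiliser of $q$ is
$\Aut(E)/\IC^*$. The open set $R_k^s=\pi^{-1}(M_k^s)$ is a principal
$G_k$--bundle over $M_k^s$. We put
$$d_k:=N_k^2+k^2e+1,$$
and we drop the index $k$ from all this notation when $k=m$.

\subsection{The number of equations.}\label{subsec:equations}
Let $q:\kh_k\to E$ be a point of $R_k$ with kernel $K$, and let
$h=\hom(E,E)$. The tangent space at $q$ is $\Hom(K,E)$. By
\eqref{eq:RR} and the exact sequence
$$0\lra\End(E)\lra\Hom(\kh_k,E)\lra\Hom(K,E)\lra\Ext^1(E,E)\lra0$$
it has dimension $d_k+h-1$. The obstructions to deforming $q$ lie in
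$\Ext^1(K,E)\cong\Ext^2(E,E)$ and are the obstructions to deforming
$E$. By the theorem of Mukai and Artamkin, they are annihilated by the
trace $\Ext^2(E,E)\to H^2(\ko_X)$; see \cite{Mukai,Artamkin}, and
\cite{IM} for arbitrary coherent sheaves. The trace is Serre dual to
the inclusion $\IC\subset\End(E)$, so its kernel has dimension $h-1$.
The dimension of an obstruction space bounds the number of equations
\cite[2.A]{HL}. Hence
\begin{equation}\label{eq:local}
\widehat\ko_{R_k,q}\cong
\IC[[x_1,\ldots,x_{d_k+h-1}]]/(f_1,\ldots,f_{h-1}).
\end{equation}
Thus every component of $R_k$ has dimension $\geq d_k$, and $R_k$ is
smooth of dimension $d_k$ wherever $E$ is simple. In particular
$M_k^s$ is smooth of dimension $k^2e+2$.

\subsection{Strategy.}
In section \ref{sec:count} we bound the locus where $h>1$ and conclude
that $R$ is locally factorial. Section \ref{sec:connected}, which is
independent of section \ref{sec:count}, shows that all $M_k$ are
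connected. Section \ref{sec:factorial} combines the two to prove that
$M$ is locally factorial. Section \ref{sec:resolutions} determines the
singular locus and completes the proofs of Theorems A and B.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting filtrations}\label{sec:count}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The estimate.}
Let $k=k_1+\ldots+k_s\leq m$ with all $k_i\geq1$, and put
$$b:=e\sum_{i<j}k_ik_j\;\geq\; s(s-1).$$
The product $\prod_iM^s_{k_i}$ has dimension $k^2e-2b+2s$. For a
locally closed subset $Z$ of this product, let $R(Z)\subset R_k$ be the
set of points whose sheaf $E$ has a filtration
$0\subset E_1\subset\ldots\subset E_s=E$ with successive quotients
$F_1,\ldots,F_s$ such that $([F_1],\ldots,[F_s])\in Z$.

\begin{lemma}\label{lem:count}---
Suppose that at each point of $Z$ there are at most $c$ pairs $i<j$
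with $F_i\cong F_j$. Then $R(Z)$ is constructible, and
$$d_k-\dim R(Z)\;\geq\; b-(s-1)+\codim Z-c.$$
\end{lemma}

\begin{proof}
Let $\gothF_j$ be the algebraic stack that parametrises a filtered
sheaf $E_1\subset\ldots\subset E_j$ with quotients $F_1,\ldots,F_j$,
together with further sheaves $F_{j+1},\ldots,F_s$, such that
$([F_1],\ldots,[F_s])\in Z$. Since $\Aut(F_i)=\IC^*$, we have
$\dim\gothF_1=\dim Z-s$. A fibre of $\gothF_j\to\gothF_{j-1}$ is the
stack $[\Ext^1(F_j,E_{j-1})/\Hom(F_j,E_{j-1})]$ of extensions of $F_j$
by $E_{j-1}$. By \eqref{eq:RR} its dimension is
$$\langle v(F_j),v(E_{j-1})\rangle+\hom(E_{j-1},F_j)
\;\leq\;\sum_{i=1}^{j-1}\big(ek_ik_j+\hom(F_i,F_j)\big).$$
Summing over $j$ gives $\dim\gothF_s\leq\dim Z-s+b+c$.

Now $\gothF_s=[\Fl/\Gl(N_k)]$, where $\Fl\to R_k$ is the scheme of
filtrations of the given kind, a locally closed subscheme of a relative
flag scheme. The image of $\Fl$ is $R(Z)$. Hence $R(Z)$ is
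constructible of dimension at most $N_k^2+\dim Z-s+b+c$. It remains to
substitute $\dim Z=k^2e-2b+2s-\codim Z$.
\end{proof}

\begin{lemma}\label{lem:simple}---
Let $F_1\not\cong F_2$ be stable sheaves with the same reduced Hilbert
polynomial. For $0\neq\xi\in\Ext^1(F_2,F_1)$ the extension $E_\xi$ is
simple, and its isomorphism class determines $\xi$ up to a scalar.
\end{lemma}

\begin{proof}
As $\Hom(F_1,F_2)=0$, a map $E_\xi\to E_{\xi'}$ preserves $F_1$. It
therefore induces scalars $a_i$ on $F_i$, and these satisfy
$a_1\xi=a_2\xi'$. As $\Hom(F_2,F_1)=0$, the scalars determine the map.
Both assertions follow.
\end{proof}

\begin{proposition}\label{prop:codim}---
1. For $1\leq k\leq m$, the set $R_k^s$ is dense in $R_k$. Hence
$M_k^s$ is dense in $M_k$.

2. In case (C), $R\setminus R^s$ has codimension $\geq3$ in $R$, and
the locus of non-simple sheaves has codimension $\geq4$.
\end{proposition}

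\begin{proof}
By $(*)$, the complement of $R_k^s$ is covered by finitely many sets
$R(Z)$ with $s\geq2$, of the following three kinds. Write
$\Delta=d_k-\dim R(Z)$.

{\sl Case: two factors are isomorphic.} Here $Z$ is a partial diagonal,
so $\codim Z\geq e+2\geq4$. With $c=\binom s2$, Lemma \ref{lem:count}
gives $\Delta\geq\binom s2-(s-1)+4\geq4$.

{\sl Case: the factors are distinct and $s\geq3$.} Here $c=0$ and
$\Delta\geq(s-1)^2\geq4$.

{\sl Case: the factors are distinct and $s=2$.} Here
$\Delta\geq b-1\geq1$.

All components of $R_k$ have dimension $\geq d_k$, so part 1 follows,
and $R_k$ has pure dimension $d_k$. For part 2 let $k=m$. Only the last
case needs attention. There $b\geq(m-1)e\geq4$, and so $\Delta\geq3$.
By Lemma \ref{lem:simple}, the non-simple sheaves in $R(Z)$ are the
sums $F_1\oplus F_2$. Their orbits have dimension $N^2-2$ and depend on
$m^2e-2b+4$ parameters. They fill a set of codimension $2b-1\geq7$.
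\end{proof}

\begin{corollary}\label{cor:R}---
In case (C), $R$ is locally factorial.
\end{corollary}

\begin{proof}
Since $R$ has pure dimension $d$, it is a local complete intersection
by \eqref{eq:local}. It is smooth at simple sheaves, hence outside a
closed set of codimension $\geq4$. By Grothendieck's theorem
\cite[Exp.~XI, Cor.~3.14]{SGA2}, a complete intersection local ring
whose localisations at primes of height $\leq3$ are regular is
factorial.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A connectedness result}\label{sec:connected}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We need the following case of the Porteous formula
\cite[Theorem 14.4]{Fulton}. Let $A\to B$ be a map of vector bundles on
a smooth projective variety of dimension $n=\rk B-\rk A+1$, injective
on all but finitely many fibres. Then the degree of $c_n(B-A)$ is the
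length of the degeneracy scheme.

\begin{lemma}\label{lem:porteous}---
Let $A^0\xra{\alpha}A^1\xra{\beta}A^2$ be a complex of vector bundles
on a smooth projective variety $S$ of dimension $n\geq2$, with
$\rk A^1-\rk A^0-\rk A^2=n-2$. Let $\Sigma\subset S$ be finite and
non-empty. Suppose that the kernel of $\alpha(y)$ and the cokernel of
$\beta(y)$ are one-dimensional for $y\in\Sigma$ and zero otherwise.
Then no vector bundle $W$ satisfies $\ch(W)=\ch(A^1-A^0-A^2)$ in
$H^*(S,\IQ)$.
\end{lemma}

\begin{proof}
Choose a line bundle $L$ such that $A^2\otimes L^{-1}$ is globally
generated. A general map $\gamma:L\to A^2$ generates the cokernel of
$\beta(y)$ at each of the finitely many points $y\in\Sigma$. Then
$$(\beta,\gamma):A^1\oplus L\lra A^2$$
is surjective, and its kernel $B$ is a subbundle of rank
$\rk A^0+n-1$. The map $(\alpha,0):A^0\to B$ degenerates exactly on
$\Sigma$. By the Porteous formula, $c_n(B-A^0)$ has positive degree.

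If $W$ existed, $B-A^0$ would have the same rational Chern classes as
$W\oplus L$. But this is a vector bundle of rank $n-1$, so its $n$-th
Chern class is zero.
\end{proof}

\begin{proposition}\label{prop:mukai}---
If a connected component $Y$ of $M_k$ is contained in $M_k^s$, then
$Y=M_k$.
\end{proposition}

\begin{proof}
1. The variety $Y$ is smooth and projective of dimension $n=k^2e+2$. As
in \cite{KLS}, we first pass to a cover that carries a family. The
principal bundle $\pi^{-1}(Y)\to Y$ has an associated
$\IP^{N_k-1}$--bundle $P\to Y$, which is smooth and projective. On
$\IP^{N_k-1}\times\pi^{-1}(Y)\times X$, twist the universal quotient by
$\ko_{\IP^{N_k-1}}(\pm1)$, with the sign that makes the centre of
$\Gl(N_k)$ act trivially. The result descends to $P\times X$. Let $\IF$
be its restriction to $S\times X$, where $S\subset P$ is the
intersection of $N_k-1$ general hyperplane sections. Then $S$ is smooth
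of dimension $n$ and meets every fibre of $P\to Y$. So for general
$[F]\in Y$ the set $\Sigma=\{y\in S\mid\IF_y\cong F\}$ is finite and
non-empty.

2. For a coherent sheaf $E$ on $X$, the perfect complex
$Rp_{S*}R\mathcal{H}om(p_X^*E,\IF)$ has derived fibre
$R\Hom(E,\IF_y)$ at $y$. It is therefore represented by a complex of
vector bundles $A_E^0\to A_E^1\to A_E^2$, whose fibre at $y$ has
cohomology
$$\Hom(E,\IF_y),\qquad\Ext^1(E,\IF_y),\qquad
\Ext^2(E,\IF_y)=\Hom(\IF_y,E)^*.$$
By Grothendieck--Riemann--Roch, $\ch(A_E^1-A_E^0-A_E^2)\in H^*(S,\IQ)$
depends only on $v(E)$. For $v(E)=kv_0$ its rank is $k^2e=n-2$.

3. The complex $A_F^\bullet$ satisfies the hypotheses of Lemma
\ref{lem:porteous}. Suppose there is a point $[E]\in M_k\setminus Y$.
As $\IF_y$ is stable and $E$ is semistable with the same Hilbert
polynomial, a non-zero map between them in either direction would be an
isomorphism. So every fibre of $A_E^\bullet$ is exact at both ends.
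Then $A_E^1-A_E^0-A_E^2$ is the class of a vector bundle $W$, namely
the middle cohomology. Since $v(E)=v(F)$, this contradicts the lemma.
\end{proof}

\begin{corollary}\label{cor:connected}---
The schemes $M_k$ and $R_k$ are connected for $1\leq k\leq m$.
\end{corollary}

\begin{proof}
We use induction on $k$. The images of the maps \eqref{eq:sum} are then
connected, and each contains $[F_0^{\oplus k}]$. So at most one
connected component of $M_k$ contains strictly semistable points. If
$M_k$ had two components, one of them would lie in $M_k^s$, contrary to
Proposition \ref{prop:mukai}. Finally, the connected components of
$R_k$ are closed and invariant, so their images under the good quotient
$\pi$ are closed and disjoint. Hence there is only one.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Descent of factoriality}\label{sec:factorial}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

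The idea of the next lemma, to deform a polystable sheaf to
$F_0^{\oplus m}$, is taken from \cite[Theorem 5.3]{KLS}. The theorem
after it is proved by the descent argument of Kempf, Drezet and
Narasimhan \cite{DN,Drezet}.

\begin{lemma}\label{lem:character}---
Let $L$ be a $G$--linearised line bundle on $R$, and let $q\in R$ have
a closed orbit. Then the stabiliser of $q$ acts trivially on the fibre
$L(q)$.
\end{lemma}

\begin{proof}
Write the sheaf at $q$ as $E=F_1\oplus\ldots\oplus F_s$, with $F_i$
stable and $v(F_i)=k_iv_0$. Identify $\kh$ with $\bigoplus\kh_{k_i}$.
Taking direct sums of quotients defines a morphism
$\prod R_{k_i}\to R$. Its image $C$ is connected by Corollary
\ref{cor:connected}, and after moving $q$ in its orbit we may assume
$q\in C$. The torus $T=(\IC^*)^s/\IC^*\subset G$ that rescales the
summands $\kh_{k_i}$ fixes every point of $C$. Hence it acts on all
fibres of $L$ over $C$ by the same character.

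Some point of $C$ has the sheaf $F_0^{\oplus m}$. Its stabiliser
$\PGl(m)$ contains $T$ and has only the trivial character. So $T$ acts
trivially on $L(q)$. But $T$ is a maximal torus in the connected
reductive group $\Aut(E)/\IC^*$, and a character of such a group is
determined by its restriction to a maximal torus.
\end{proof}

\begin{theorem}\label{thm:factorial}---
In case (C), $M$ is an irreducible, locally factorial variety of
dimension $m^2e+2$.
\end{theorem}

\begin{proof}
By Corollaries \ref{cor:R} and \ref{cor:connected}, $R$ is normal and
connected, and so is its quotient $M$. Thus $M$ is irreducible. By
Proposition \ref{prop:codim}, $\dim M_k=k^2e+2$ for all $k\leq m$. The
image of $M_j\times M_{m-j}$ in $M$ therefore has codimension
$2j(m-j)e-2$, and
\begin{equation}\label{eq:codim}
\codim(M\setminus M^s)=2(m-1)e-2\geq6.
\end{equation}

Let $D\subset M$ be a prime divisor and $x\in M$ a closed point. We
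must find an equation for $D$ near $x$. The closure of
$\pi^{-1}(D\cap M^s)$ is an invariant reduced divisor in $R$. By
Corollary \ref{cor:R}, its ideal sheaf $\ki$ is a $G$--linearised line
bundle. Let $O$ be the closed orbit over $x$. By Lemma
\ref{lem:character}, $\ki|_O$ has a nowhere vanishing invariant
section.

Let $U$ be an affine neighbourhood of $x$. Since $\pi^{-1}(U)$ is
affine and $G$ is reductive, the section lifts to an element
$$f\in\Gamma(\pi^{-1}(U),\ki)^G\subset
\Gamma(\pi^{-1}(U),\ko_R)^G=\Gamma(U,\ko_M).$$
The points where $f$ fails to generate $\ki$ form a closed invariant
subset of $\pi^{-1}(U)$ disjoint from $O$. Its image in $U$ is closed
and does not contain $x$. After shrinking $U$, we may thus assume that
$f$ generates $\ki$ on $\pi^{-1}(U)$. As $\pi$ is smooth and surjective
over $M^s$, the divisor of $f$ agrees with $D$ on $U\cap M^s$. By
\eqref{eq:codim} it agrees with $D$ on $U$.
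\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singular points and symplectic resolutions}
\label{sec:resolutions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We remain in case (C).

\begin{proposition}\label{prop:singular}---
The smooth locus of $M$ is $M^s$.
\end{proposition}

\begin{proof}
We know from \ref{subsec:equations} that $M^s$ is smooth. Let
$V\subset R$ be the open set of simple sheaves that lie over smooth
points of $M$. It is smooth, and $G$ acts on it with trivial
stabilisers. So the Lie algebra $\gothg$ of $G$ spans a subbundle of
$T_V$, and $d\pi$ induces a map
$$T_V/(\gothg\otimes\ko_V)\lra\pi^*T_M|_V$$
between vector bundles of rank $m^2e+2$. Its determinant is invertible
on $R^s$. By Proposition \ref{prop:codim}, $V\setminus R^s$ contains no
divisor, so the determinant is invertible everywhere. Hence $\pi|_V$ is
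smooth, and each orbit in $V$ is open in its fibre. It follows that
only finitely many isomorphism classes of simple sheaves lie over a
smooth point of $M$.

Now let $F_1\not\cong F_2$ be stable with Mukai vectors $jv_0$ and
$(m-j)v_0$. Then $\ext^1(F_2,F_1)=j(m-j)e\geq2$. By Lemma
\ref{lem:simple}, infinitely many non-isomorphic simple sheaves lie
over $[F_1\oplus F_2]$, so this point is singular. Such points are
dense in $M\setminus M^s$ by \eqref{eq:sum} and the first part of
Proposition \ref{prop:codim}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The point $[F_0^{\oplus m}]$ is strictly semistable. In view of Theorem
\ref{thm:factorial}, Proposition \ref{prop:singular} and
\eqref{eq:codim}, it remains to show that $M$ is symplectic in
Beauville's sense \cite{Beauville}. This means that its smooth locus
has a symplectic form which extends to a regular $2$--form on a
resolution. Mukai's form $\omega$ on $M^s$ is closed and non-degenerate
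(\cite{Mukai}, \cite[Chapter 10]{HL}). By Flenner's theorem
\cite{Flenner}, a $p$--form on the smooth locus of a normal variety
extends to every resolution if the singular locus has codimension
$>p+1$. By \eqref{eq:codim} this applies to $\omega$.
\end{proof}

Theorem B follows by a standard argument; compare Namikawa
\cite{Namikawa}. It uses two general facts.
\begin{enumerate}
\item The exceptional locus of a birational morphism onto a locally
factorial variety has pure codimension one \cite[1.40]{Debarre}.
\item Let $\tau:U''\to U$ be a projective resolution of a symplectic
variety and $D\subset U''$ a subvariety. On a dense open subset of $D$,
the restriction of the extended form is the pull-back of a $2$--form on
a smooth open subset of $\tau(D)$ \cite[Lemma 2.9]{Kaledin}.
\end{enumerate}

\begin{proof}[Proof of Theorem B]
Let $U\subset M$ be a singular open subset. Suppose that
$\sigma:U'\to U$ is a proper resolution on which $\omega$ extends to a
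non-degenerate form $\omega'$. By Theorem A and (1), the exceptional
locus of $\sigma$ contains a prime divisor $D$. Over the smooth locus
of $U$ the birational map $\sigma$ preserves symplectic forms, so it is
\'etale and hence an isomorphism there. Thus $\sigma(D)$ consists of
singular points, and $\dim\sigma(D)\leq\dim M-6$.

By Chow's lemma and resolution of singularities, $U'$ is dominated by a
projective resolution $U''$ of $U$. The map $U''\to U'$ is an
isomorphism over the generic point of $D$. Applying (2) to the strict
transform of $D$, we see that $\omega'|_D$ has rank $\leq\dim M-6$ at a
general point. But the restriction of a symplectic form to a hyperplane
has rank $\dim M-2$. This is a contradiction.
\end{proof}

\end{document}
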